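\documentclass[a4paper,11pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\a}{\mathbf{a}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ab}{\overline{\mathbf{a}}}
\newcommand{\at}{\widetilde{\mathbf{a}}}
\newcommand{\av}{\mathbf{a}_{\mathrm{av}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Er}{\mathbb{E}_\rho}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\id}{\mathsf{Id}}
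\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[Optimal rates for interacting particle systems]{Optimal rates in the homogenization of\\ interacting particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the speed at which finite-volume approximations converge to the bulk diffusion matrix, for the non-gradient particle systems studied by Giunti, Gu and Mourrat. In a cube of side $L$, the error is at most $C/L$, in every dimension and uniformly in the density. It equals $\mathbf b/L+o(1/L)$, and the matrix $\mathbf b$ vanishes only when the error is identically zero. We also find the optimal rate for the dual approximation, which carries a logarithm in dimension one. The main ingredient is a decay estimate for the chaos expansion of the corrector.
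\end{abstract}
\maketitle

\section{Introduction}

This paper identifies the size of the error made when the bulk diffusion matrix of a non-gradient particle system is computed in finite volume. Each particle diffuses in $\Rd$ with a uniformly elliptic matrix that depends on the particles nearby, and the dynamics is reversible under the Poisson measure of density $\rho$. Giunti, Gu and Mourrat \cite{GGM} associated a matrix $\ab(Q_L)$ with the cube of side $L$. They proved that along triadic scales it approaches the bulk diffusion matrix $\ab$ at a rate $L^{-\alpha}$, for some unspecified $\alpha>0$ depending on the dimension, the ellipticity and the density.

Under the same assumptions, we show that the optimal exponent is $\alpha=1$, with a constant independent of $\rho$. We also show that $L(\ab(Q_L)-\ab)$ converges, and we characterize the directions in which the limit vanishes. Two other approximations are treated as well. The dual one of \cite{GGM} converges at the rate $L^{-1}$ if $d\ge2$ and $L^{-1}\log L$ if $d=1$, and both rates are optimal. The stationary variational formula, restricted to functions of range $L$, converges at the rate $L^{-d-2}$, which is optimal if $d\ge2$.

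Our strategy is to study the infinite-volume corrector through its chaos expansion. Its kernels form a single function on the space of finite subsets of $\Rd$ modulo translations, and we regard the diameter of a set as a radial variable. The coefficient field couples all orders of the expansion, but it changes the diameter by at most $2$. The corrector thus solves an elliptic equation whose source lies at diameter of order one. At large diameters this equation homogenizes, and one can think in terms of a multipole expansion. There is no monopole, because the source is a divergence. There is no dipole either, because particles are indistinguishable. As a result, the corrector is square integrable even in dimensions one and two. Cutting it off near the boundary of a cube then costs only a surface term.

The main difficulty is to obtain estimates that are uniform in the order of the expansion. High orders are handled by a Hardy inequality whose constant improves with the number of points. For the finitely many remaining orders, we use oscillating test functions in the manner of Murat and Tartar \cite{MT}. The principle of borrowing decay from the homogenized equation is that of Avellaneda and Lin \cite{AL}.

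Let us review related work. The estimate of \cite{GGM} is the input for the quantitative fluctuation results of \cite{GMN}, where a two-scale expansion on configuration space is also developed. Smoothness of $\ab$ in $\rho$ is proved in \cite{GGMN}. Funaki, Gu and Wang \cite{FGW} extended \cite{GGM} to non-gradient exclusion processes. They also obtained an algebraic rate in Varadhan's stationary formula \cite{Var}, with one local function serving all densities, and deduced a quantitative hydrodynamic limit. The exponents in these works are unspecified, and we know of no earlier optimal rate for this class of models. Optimal estimates for elliptic equations with random coefficients can be found in \cite{GO,AKM}. The Fock space description of independent particles appears in \cite{AKR}. Orthogonal expansions were used to study diffusion coefficients in \cite{LOV}, and were combined with homogenization in \cite{GY} to study relaxation to equilibrium. Our proofs do not use the quantitative results of these papers.

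Section~\ref{s.not} states the results and introduces the corrector. Section~\ref{s.func} contains the functional inequalities, and Section~\ref{s.decay} the decay estimate. Theorem~\ref{t.main} is proved in Section~\ref{s.rate}, and Theorem~\ref{t.other} in Section~\ref{s.other}.

\section{Notation and main results}\label{s.not}

The setting is that of \cite{GGM}. A configuration $\mu$ is a locally finite sum of Dirac masses on $\Rd$, $d\ge1$, and $\tau_x\mu$ is its shift by $x$. Under $\mathbb P_\rho$, with expectation $\Er$, it is a Poisson process of density $\rho>0$. We fix a measurable function $\a_\circ(\mu)$ with values in the symmetric matrices. It depends only on the restriction of $\mu$ to the unit ball $B_1$, and satisfies $\id\le\a_\circ\le\Lambda\id$. We set
\[
\a(\mu,x):=\a_\circ(\tau_{-x}\mu),\qquad \av:=\Er[\a_\circ(\mu+\delta_0)],\qquad Q_L:=(-L/2,L/2)^d .
\]

The gradient of $f(\mu)$ in the position of the particle at $x$ is written $\nabla f(\mu,x)$. For a bounded open set $U$, let $\cC^\infty(U)$ consist of the measurable functions that are smooth in the positions of the particles in $U$, once their number and the outside configuration are fixed. Those that depend only on the configuration in a compact subset of $U$ form $\cC^\infty_c(U)$. Completing the elements of finite norm in these two spaces, for the squared norm $\Er[f^2+\int_U|\nabla f|^2\,\d\mu]$, gives $\cH^1(U)$ and $\cH^1_0(U)$. The symmetric matrix $\ab(U)$ is defined by
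\[
p\cdot\ab(U)p:=\inf_{f\in\cH^1_0(U)}\Er\Big[\frac1{\rho|U|}\int_U(p+\nabla f)\cdot\a(p+\nabla f)\,\d\mu\Big],
\]
and the bulk diffusion matrix is $\ab:=\lim_{k\to\infty}\ab(Q_{3^k})$.

\begin{theorem}\label{t.main}
There is $C(d,\Lambda)<\infty$ such that, for all $\rho>0$ and $L\ge1$,
\begin{equation}\label{e.main}
0\le\ab(Q_L)-\ab\le\frac CL\,(\av-\ab).
\end{equation}
Moreover, the limit $\mathbf b:=\lim_{L\to\infty}L\,(\ab(Q_L)-\ab)$ exists, and $\ker\mathbf b=\ker(\av-\ab)$.
\end{theorem}

The identity $\ab=\av$ says that the corrector vanishes, as it does for gradient models. In that case $\ab(Q_L)=\ab$ for all $L$. For every other model, the error is exactly of order $L^{-1}$.

The dual approximation $\ab_*(U)$ and the stationary approximation $\at(U)$ are defined by
\begin{align*}
q\cdot\ab_*^{-1}(U)q&:=\sup_{f\in\cH^1(U)}\Er\Big[\frac1{\rho|U|}\int_U(2q\cdot\nabla f-\nabla f\cdot\a\nabla f)\,\d\mu\Big],\\
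p\cdot\at(U)p&:=\inf_{f\in\cH^1_0(U)}\Er\big[(p+\xi_f)\cdot\a_\circ(\mu+\delta_0)(p+\xi_f)\big],
\end{align*}
where $\xi_f:=\int_U\nabla f(\tau_x\mu+\delta_x,x)\,\d x$. The second line is the formula of \cite[Appendix~B]{GGM}, restricted to functions of the configuration in $U$. Put $\lambda_L:=\log L$ if $d=1$, and $\lambda_L:=1$ otherwise.

\begin{theorem}\label{t.other}
There is $C(d,\Lambda)<\infty$ such that, for all $\rho>0$ and $L\ge2$,
\begin{align}
0&\le\ab-\ab_*(Q_L)\le C\lambda_LL^{-1}\,\id,\label{e.dual}\\
0&\le\at(Q_L)-\ab\le CL^{-d-2}\,\id.\label{e.stat}
\end{align}
For each $d$ and $\rho$, there is a choice of $\a_\circ$ for which $\mathbf b$ is positive definite, and for which, with some $c>0$ and for all large $L$, we have $|\ab-\ab_*(Q_L)|\ge c\lambda_LL^{-1}$ and, if $d\ge2$, $|\at(Q_L)-\ab|\ge cL^{-d-2}$.
\end{theorem}

We do not claim that \eqref{e.stat} is optimal when $d=1$. Below, $C$ depends only on $d$ and $\Lambda$ unless stated otherwise, and $C_n$ may also depend on $n$.

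\subsection{Chaos expansion}
Let $\X$ be the set of finite subsets of $\Rd$. A function $u$ on $\X$ is a sequence of symmetric functions $u_n$ on $(\Rd)^n$, its \emph{components}, and we set $\int_\X u:=\sum_{n\ge0}\frac1{n!}\int u_n$. We call $u$ a \emph{test function} if its components are in $C_c^\infty$ and only finitely many are nonzero. With $D_xf(\mu):=f(\mu+\delta_x)-f(\mu)$, the \emph{kernel} of $f$ is
\[
\hat f(\{x_1,\dots,x_n\}):=\rho^{n/2}\,\Er[D_{x_1}\cdots D_{x_n}f].
\]
The map $f\mapsto\hat f$ is unitary from $L^2(\mathbb P_\rho)$ onto $L^2(\X)$; see \cite[Chapter~18]{LP}. Suppose that $f$ depends only on the configuration in $V$, and $g$ only on that in $V^c$. Then it follows from the definition that $\hat f$ is supported on subsets of $V$, and that
\begin{equation}\label{e.prod}
\widehat{fg}(X)=\hat f(X\cap V)\,\hat g(X\setminus V).
\end{equation}

Let $\HH:=L^2(\X;\Rd)$, with scalar product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|$. We identify $p\in\Rd$ with $p\1_{\{\emptyset\}}\in\HH$. Multiplication by $\a_\circ(\mu+\delta_0)$ becomes a symmetric operator $A$ on $\HH$ with $1\le A\le\Lambda$, and we write $\|F\|_A^2:=\la F,AF\ra$. For a function $u$ on $\X$, set
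\[
\nabla u[x](Y):=\nabla_z\,u\big(\{z\}\cup(x+Y)\big)\big|_{z=x},
\]
so that $\int_U\|\nabla u[x]\|^2\,\d x=\int_\X\sum_{x\in X\cap U}|\nabla_xu(X)|^2\,\d X$. Let $\sH(U)$ and $\sH_0(U)$ be the images of $\cH^1(U)$ and $\cH^1_0(U)$ under $f\mapsto\rho^{-1/2}\hat f$. The next lemma is proved in Appendix~\ref{s.app}.

\begin{lemma}\label{l.dict}
For $u\in\sH(U)$, the weak gradient $x\mapsto\nabla u[x]$ is in $L^2(U;\HH)$. The space $\sH(U)$ contains the test functions and their products with $\1_{X\subset U}$. The space $\sH_0(U)$ consists of the $u$ with components in $H^1_0(U^n)$, extended by zero, such that $\int_\X(u^2+|\nabla u|^2)<\infty$. Finally,
\begin{align}
|U|\,p\cdot\ab(U)p&=\inf_{u\in\sH_0(U)}\int_U\|p+\nabla u[x]\|_A^2\,\d x,\label{e.f1}\\
|U|\,q\cdot\ab_*^{-1}(U)q&=\sup_{u\in\sH(U)}\int_U\big(2\la q,\nabla u[x]\ra-\|\nabla u[x]\|_A^2\big)\,\d x,\label{e.f2}\\
p\cdot\at(U)p&=\inf_{u\in\sH_0(U)}\Big\|p+\int_U\nabla u[x]\,\d x\Big\|_A^2.\label{e.f3}
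\end{align}
\end{lemma}

\subsection{The corrector}
Let $\Omega$ be the space of finite sets with at least two points, modulo translations, with the measure
\[
\int_\Omega h:=\sum_{n\ge2}\frac1{n!}\int h_n(0,x_2,\dots,x_n)\,\d x_2\cdots\d x_n .
\]
The norm of $L^2(\Omega)$ is also written $\|\cdot\|$. We view $h_n$ as a symmetric function on
\[
V_n:=\{X\in(\Rd)^n:x_1+\dots+x_n=0\},\qquad m:=\dim V_n=d(n-1),
\]
which carries the corresponding multiple of Lebesgue measure. The function $r(X):=\diam X$ is a norm on $V_n$. It satisfies $|\nabla r|\le\sqrt2$ and $|X|\le\sqrt n\,r(X)$.

An element $F\in\HH$ defines a vector field on $\Omega$, whose entry at $x\in X$ is $F^x(X):=F((X\setminus\{x\})-x)$. We have $\|F\|^2=|F(\emptyset)|^2+\int_\Omega\sum_{x\in X}|F^x|^2$. Accordingly, $F_n$ denotes the restriction of $F$ to sets $Y$ of $n-1$ points, and for elements of $\HH$ the symbol $r$ stands for $\diam(Y\cup\{0\})$.

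By \eqref{e.prod}, the operator $A$ acts only on the variable $Y\cap B_1$. It therefore commutes with multiplication by bounded functions of $r_0:=\diam((Y\setminus B_1)\cup\{0\})$. Since $r_0\le r\le r_0+2$,
\begin{equation}\label{e.local}
\|\1_{r>s}AF\|\le\Lambda\|\1_{r>s-2}F\|\qquad(s\ge2).
\end{equation}

A \emph{potential} is a function $\psi$ on $\Omega$, with components in $H^1_{\rm loc}(V_n)$, such that $\nabla\psi:=\nabla\psi[0]$ is in $\HH$. We regard it as a translation-invariant function on $\X$ that vanishes on sets of fewer than two points. The vector field associated with $\nabla\psi$ is the usual gradient. In any Euclidean space, the $L^2$ gradients form the closure of the gradients of $C_c^\infty$ functions. Hence the gradients of potentials form a closed subspace $\mathcal P\subset\HH$, and the potentials with finitely many components, each in $C_c^\infty(V_n)$, give a dense subset. Moreover,
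\begin{equation}\label{e.avg}
\int_U\nabla u[x]\,\d x\in\mathcal P\qquad\text{for every }u\in\sH_0(U).
\end{equation}
Indeed, for a test function supported on subsets of $U$ we have $\int\nabla u_1=0$, and the other components give the gradient of $X\mapsto\int u(x+X)\,\d x$. The general case follows by density.

Fix $p\in\Rd$. The \emph{corrector} is a potential $\phi$ whose gradient $\Phi$ minimizes $\|p+\Phi\|_A$ over $\mathcal P$. Each $\phi_n$ is determined up to a constant. We set
\begin{equation}\label{e.cell}
\ab p:=\big(A(p+\Phi)\big)(\emptyset),\qquad G:=A(p+\Phi)-\ab p .
\end{equation}
From now on \eqref{e.cell} is our definition of $\ab$. We will prove \eqref{e.main} for this matrix, so the two definitions agree. The first variation says that $A(p+\Phi)$ and $G$ are orthogonal to $\mathcal P$. It follows that $\ab$ is symmetric, that $\id\le\ab\le\Lambda\id$, and that
\begin{equation}\label{e.energy}
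\|p+\Phi\|_A^2=p\cdot\ab p,\qquad\|\Phi\|_A^2=p\cdot(\av-\ab)p\le\Lambda|p|^2 .
\end{equation}
As $Ap$ is supported in $\{r\le2\}$, we also have
\begin{equation}\label{e.harm}
\la A\Phi,\nabla\psi\ra=0\qquad\text{for every potential $\psi$ that vanishes on }\{r\le2\}.
\end{equation}
The central quantity of the paper is the tail
\[
t(R):=\|\1_{r>R}\,\Phi\|.
\]
It controls that of $G$, since $\|\1_{r>s}G\|\le\Lambda t(s-2)$ for $s\ge2$ by \eqref{e.local}.

\section{Functional inequalities}\label{s.func}

We first prove Hardy and Poincar\'e inequalities, keeping track of the number of points. We then prove a Caccioppoli inequality, which reduces the study of $t$ to finitely many components.

\subsection{Hardy and Poincar\'e inequalities}

\begin{lemma}[Hardy inequality]\label{l.hardy}
Let $\sigma\in\{0,1\}$ satisfy $k:=m+2\sigma-2>0$, and let $R\ge0$. If $u\in H^1_{\rm loc}(V_n)$ is symmetric and $r^\sigma\nabla u\in L^2$, then for some constant $c$,
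\[
\|\1_{r>R}\,r^{\sigma-1}(u-c)\|\le\frac{2\sqrt n}k\,\|\1_{r>R}\,r^\sigma\nabla u\|.
\]
\end{lemma}
\begin{proof}
Write $v(s,\omega):=u(s\omega)$ for $\omega$ in the Euclidean unit sphere $\mathbb S$. The assumption gives
\[
\int_1^\infty\big(s^{k+1}\|\partial_sv\|_{L^2(\mathbb S)}^2+s^{k-1}\|\nabla_\omega v\|_{L^2(\mathbb S)}^2\big)\,\d s<\infty .
\]
So $v(s,\cdot)$ converges in $L^2(\mathbb S)$ and almost everywhere as $s\to\infty$, and $\nabla_\omega v\to0$ along a sequence. The limit is therefore a constant $c$; when $m=1$, this follows instead from the symmetry of $u$. On almost every ray, the one-dimensional Hardy inequality reads
\[
\int_{R/r(\omega)}^\infty(v-c)^2s^{k-1}\,\d s\le\frac4{k^2}\int_{R/r(\omega)}^\infty(\partial_sv)^2s^{k+1}\,\d s .
\]
Multiply by $r(\omega)^{2\sigma-2}$, use $r(\omega)^{-2}\le n$ on the right, and integrate in $\omega$.
\end{proof}

An annulus $\{R<r<KR\}\subset V_n$ is a connected Lipschitz domain if $m\ge2$. If $m=1$, it consists of two intervals exchanged by the symmetry. In both cases the Poincar\'e inequality holds there for symmetric functions, with constant $C(n,d,K)R$. We use this when $m\le2$, and Lemma~\ref{l.hardy} with $\sigma=0$ when $m\ge3$. For each $R>0$, this gives constants $c_n$ such that
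\begin{equation}\label{e.poinc}
\|\1_{R<r<9R}\,(\phi_n-c_n)\|\le Cn^{-1/2}R\,\|\1_{r>R}\,\Phi_n\|.
\end{equation}

\begin{lemma}[Truncated corrector]\label{l.trunc}
For each $M>0$ there is a potential $g$, supported in $\{r\le M/2\}$, with $\|\nabla g-\Phi\|\le Ct(M/4)$ and $\|g\|\le CM\|\Phi\|$.
\end{lemma}
\begin{proof}
Let $\eta_M$ be the piecewise affine function of $r$ that equals $1$ for $r\le M/4$ and $0$ for $r\ge M/2$. Take $g:=\eta_M(\phi-c)$, with $c=(c_n)$ given by \eqref{e.poinc} at $R=M/4$. The first bound follows from $\nabla g-\Phi=(\eta_M-1)\Phi+(\phi-c)\nabla\eta_M$. The second follows from the Poincar\'e inequality in $H^1_0(B_M)$, applied in the variable $x_2$ with $x_1=0$.
\end{proof}

The next inequality is only needed for the dual approximation, and is the source of the logarithm.

\begin{lemma}[Hardy inequality at the boundary]\label{l.bdry}
Let $L\ge2$ and $n\ge2$. Let $\Sigma$ be the set of $X\in Q_L^n$ with a point within distance $1$ of $\partial Q_L$. For every $w\in H^1(Q_L^n)$ of mean zero,
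\[
\int_\Sigma(1+r)^{-5/2}w^2\le C\lambda_L\int_{Q_L^n}|\nabla w|^2 .
\]
\end{lemma}
\begin{proof}
Let $I:=(-L/2,L/2)$. For $f\in H^1(I^3)$ and $y$ in the closure of $I^3$,
\[
\int_{I^3}(1+|\xi-y|)^{-5/2}f(\xi)^2\,\d\xi\le C\int_{I^3}\big(|\nabla f|^2+L^{-2}f^2\big).
\]
To see this, extend $f$ to $H^1_0(B_{CL}(y))$ and apply Hardy's inequality in $\R^3$. On $I^2$ the same bound holds with an extra factor $\log L$. Indeed, the mean square of the extension on $\partial B_s(y)$ is at most $C\log(CL/s)$ times its Dirichlet integral.

It suffices to treat the part of $\Sigma$ with a point near the face $\{x^1=L/2\}$, where superscripts denote coordinates. There, every point of $X$ is within $1+r$ of that face. If $d\ge2$, take $\xi=(x_1^1,x_2^1,x_2^2)$ and $y=(L/2,L/2,x_1^2)$. If $d=1$, let $\xi$ consist of the first $\min(n,3)$ points, and take $y=(L/2,\dots,L/2)$. In both cases $|\xi-y|\le2(1+r)$. Apply the bounds above with the other variables frozen, and integrate. We conclude with $\int w^2\le L^2\int|\nabla w|^2$, which holds on a cube of side $L$ in any dimension.
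\end{proof}

\subsection{Caccioppoli inequality}
Set $o_n(R):=R^{-1}\inf_{c\in\R}\|\1_{R<r<2R}(\phi_n-c)\|$.

\begin{proposition}[Caccioppoli inequality]\label{p.cacc}
For each $\theta\in(0,1)$ there are $N$ and $R_0$, depending only on $\theta$, $d$ and $\Lambda$, such that for all $R\ge R_0$,
\[
t(2R)\le\theta\,t(R/2)+C\sum_{n=2}^No_n(R).
\]
\end{proposition}
\begin{proof}
Let $R\ge4$, and let $\eta$ be the piecewise affine function of $r$ that equals $0$ for $r\le R$ and $1$ for $r\ge2R$. Let $c_n$ attain the infimum in $o_n(R)$, and put $K:=(\phi-c)\nabla\eta$. By \eqref{e.poinc}, for every $N$,
\[
\|K\|^2\le2\sum_{n\ge2}o_n(R)^2\le2\sum_{n=2}^No_n(R)^2+CN^{-1}t(R)^2 .
\]
The function $\eta_0:=\eta(r_0)$ commutes with $A$, and $|\eta-\eta_0|\le2R^{-1}\1_{r>R}$. By \eqref{e.local}, the commutator
\[
E:=\eta A\Phi-A(\eta\Phi)=(\eta-\eta_0)A\Phi-A\big((\eta-\eta_0)\Phi\big)
\]
satisfies $\|E\|\le4\Lambda R^{-1}t(R/2)$. Testing \eqref{e.harm} with $\eta^2(\phi-c)$ gives
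\[
\la\eta\Phi+2K,\,A(\eta\Phi)+E\ra=0 .
\]
Hence $t(2R)\le\|\eta\Phi\|\le C(\|K\|+\|E\|)$. It remains to take $N$ and $R_0$ large.
\end{proof}

Widman's hole-filling argument \cite{Wid} now gives a first rate.

\begin{corollary}\label{c.alpha}
There is $\alpha(d,\Lambda)\in(0,1]$ such that $t(R)\le CR^{-\alpha}\|\Phi\|$ for all $R\ge1$.
\end{corollary}
\begin{proof}
Take $\theta=1/2$. The Poincar\'e inequality on annuli gives $o_n(R)^2\le C_n(t(R/2)^2-t(2R)^2)$. Thus $(C+1)\,t(2R)^2\le(C+\frac12)\,t(R/2)^2$ for $R\ge R_0$, and we iterate.
\end{proof}

\section{Decay of the corrector}\label{s.decay}

In this section we raise the exponent of Corollary~\ref{c.alpha} to
\[
\gamma:=1+d/2 .
\]

\begin{proposition}[Decay of the corrector]\label{p.decay}
For all $R\ge1$, we have $t(R)\le CR^{-\gamma}\|\Phi\|$.
\end{proposition}

\subsection{Flux estimate}
We first show that $A\Phi$ is weakly close to $\ab\Phi$ at large diameters. Here $\ab$ acts on $\HH$ pointwise.

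\begin{lemma}[Flux estimate]\label{l.flux}
There is $\beta(d,\Lambda)>0$ with the following property. Let $n\ge2$ and $R\ge2$. Let $F=F_n\in\HH$ be a Lipschitz function, supported in $\{2R\le r\le8R\}$, with $|F|+R|\nabla F|\le R^{-m/2}$. Then
\[
|\la(A-\ab)\Phi,F\ra|\le C_nR^{-\beta}\,t(R).
\]
\end{lemma}
\begin{proof}
In this proof, constants may depend on $n$. By \eqref{e.local}, the left side is at most $Ct(R)$. We may thus assume that $R$ is large and, by homogeneity in $p$, that $t(R)=1$. We may also assume that $F=e\Theta$, with $e$ a unit vector and $\Theta$ scalar. Let $\Phi_e$ and $G_e$ be the fields associated with the slope $e$. Set
\[
\delta:=R^{-\alpha/16},\qquad M:=\delta^4R,\qquad M':=\delta R/4,
\]
so that $16\le M<M'$.

\emph{Step 1: attaching a small cluster.}
Multiply $\Theta$ by a Lipschitz cutoff in the smallest distance between two points of $Y\cup\{0\}$, which vanishes below $\delta R$ and equals $1$ above $2\delta R$. This changes $\Theta$ by $O(\delta^{1/2})$ in $L^2$. At the cost of such an error, we may assume that these distances are at least $\delta R$ on $\supp\Theta$, and that
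\begin{equation}\label{e.Theta}
\|\Theta\|_{L^2}\le C,\qquad\|\nabla\Theta\|_{L^2}\le C(\delta R)^{-1}.
\end{equation}
For $K\in\HH$ supported in $\{r\le M\}$, define $(K\otimes\Theta)(Y):=K(Y\cap B_M)\,\Theta(Y\setminus B_M)$. This field is supported in $\{r\ge2R\}$. We have $e\otimes\Theta=F$ and, by \eqref{e.prod},
\begin{equation}\label{e.tensor}
\|K\otimes\Theta\|\le C\|K\|,\qquad A(K\otimes\Theta)=(AK)\otimes\Theta,
\end{equation}
where we use the second identity only for $K$ supported in $\{r\le M-2\}$.

Call a pair of sets $(Z,W)$ \emph{separated} if $|Z|\ge2$, $\diam Z<2M'$, each point of $W$ is farther than $2M'$ from all other points of $Z\cup W$, and $3R/2<\diam(Z\cup W)<9R$. A set has at most one separated splitting, since $Z$ must consist of the points that have a neighbor within $2M'$. Counting subsets shows that, for $h$ invariant under joint translations,
\begin{equation}\label{e.split}
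\int_\Omega\sum_{Z\subset X,\,|Z|\ge2}h(Z,X\setminus Z)\,\d X=\iint h:=\int_\Omega\int_\X h(Z,W)\,\d W\,\d Z .
\end{equation}
We normalize $\phi$ by subtracting the constants in \eqref{e.poinc}. By uniqueness of the splitting,
\begin{equation}\label{e.sep}
\iint_{\rm separated}\big(R^{-2}\phi^2+|\nabla\phi|^2\big)(Z\cup W)\le C .
\end{equation}

Suppose that $|Z|\ge2$, $\diam Z\le M$, and $W-y\in\supp\Theta$ for some $y$ in the convex hull of $Z$. Then $(Z,W)$ is separated. It remains so if one point of $Z$ is moved anywhere within distance $M'$ of another point of $Z$.

Let $\bar z$ be the barycenter of $Z$, and set $\vartheta(Z,W):=\Theta(W-\bar z)$. By \eqref{e.Theta}, uniformly in $Z$ and in its cardinality,
\begin{equation}\label{e.vartheta}
\int_\X\big(\vartheta^2+(\delta R)^2|\nabla_{Z,W}\vartheta|^2\big)\,\d W\le C .
\end{equation}
When $K(\emptyset)=0$, the vector field of $K\otimes\Theta$ at $Z\cup W$ has entries $K^x(Z)\Theta(W-x)$ for $x\in Z$, and $0$ for $x\in W$. Let $K*\Theta$ be the field obtained by replacing $\Theta(W-x)$ with $\vartheta(Z,W)$. Since $|x-\bar z|\le M$, we get from \eqref{e.Theta} and \eqref{e.split} that
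\begin{equation}\label{e.shift}
\|K*\Theta-K\otimes\Theta\|\le C\delta^3\|K\|.
\end{equation}

\emph{Step 2: the oscillating test function.}
Let $g$ be given by Lemma~\ref{l.trunc} for the slope $e$, and let $\eta:=\eta_M$ be the cutoff used there. Corollary~\ref{c.alpha} gives
\begin{equation}\label{e.tight}
\|\nabla g-\Phi_e\|+\|\1_{r>M/4}G_e\|\le CM^{-\alpha},\qquad\|g\|\le CM .
\end{equation}
Define $\tilde g(X):=\sum_{Z\subset X}g(Z)\vartheta(Z,X\setminus Z)$. At most one term is nonzero, and $\tilde g$ is supported in $\{r>3R/2\}$. By \eqref{e.split} and \eqref{e.vartheta}, it is a potential with
\[
\|\nabla\tilde g-\nabla g*\Theta\|\le C(\delta R)^{-1}\|g\|\le C\delta^3 .
\]
We have $\la A\Phi,\nabla\tilde g\ra=0$ and $\|\1_{r>3R/2}A\Phi\|\le\Lambda$. With \eqref{e.shift}, this yields $\la A\Phi,\nabla g\otimes\Theta\ra=O(\delta^3)$. Hence, by \eqref{e.tensor},
\[
\la A\Phi,F\ra=\big\la\Phi,\big(A(e+\nabla g)\big)\otimes\Theta\big\ra+O(\delta^3).
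\]
The field $A(e+\nabla g)-\ab e-\eta G_e$ is supported in $\{r\le M\}$. It equals $A(\nabla g-\Phi_e)+(1-\eta)G_e$, so its norm is at most $CM^{-\alpha}$. Using \eqref{e.shift} once more, we obtain
\begin{equation}\label{e.step2}
\la(A-\ab)\Phi,F\ra=J+O(\delta^3+M^{-\alpha}),\qquad J:=\la\Phi,(\eta G_e)*\Theta\ra .
\end{equation}

\emph{Step 3: integration by parts.}
By \eqref{e.split}, we have $J=\iint\eta(Z)\,\vartheta\;G_e(Z)\cdot\nabla_Z\phi(Z\cup W)$, where $G_e(Z)$ is the vector field of $G_e$. The function
\[
Z\mapsto\eta(Z)\int_\X\vartheta(Z,W)\,\phi(Z\cup W)\,\d W
\]
is a potential, by \eqref{e.sep}, \eqref{e.vartheta} and the Cauchy--Schwarz inequality. Its gradient is thus orthogonal to $G_e$, which means that
\[
J=-\iint\phi(Z\cup W)\;G_e(Z)\cdot\big(\vartheta\,\nabla\eta+\eta\,\nabla_Z\vartheta\big).
\]
By \eqref{e.sep}, \eqref{e.vartheta} and \eqref{e.tight}, the term with $\nabla\eta$ is at most $CRM^{-1-\alpha}$ in absolute value. The other term is at most $C(\delta R)^{-1}(\iint_S\phi^2)^{1/2}$, where
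\[
S:=\{(Z,W):\diam Z\le M,\ W-\bar z\in\supp\Theta\}.
\]

We now use that $S$ is thin. Label the points of $Z$ with $z_1=0$, and freeze all variables except $z_2$. If the resulting slice of $S$ is not empty, then it lies in the closure of $B_M$, and almost every $z_2\in B_{M'}$ gives a separated pair. By scaling, extension, and the trace inequality on hyperplanes,
\[
\int_{B_M}f^2\le C\frac M{M'}\int_{B_{M'}}\big(f^2+M'^2|\nabla f|^2\big)\qquad\text{for }f\in H^1(B_{M'}).
\]
We apply this in $z_2$, integrate in the frozen variables, and use \eqref{e.sep}. The result is $\iint_S\phi^2\le C\delta^3R^2$. Therefore $|J|\le C(\delta^{-4}M^{-\alpha}+\delta^{1/2})$. Since $\delta^{-4}M^{-\alpha}\le\delta^{-8}R^{-\alpha}=R^{-\alpha/2}$, the lemma follows from \eqref{e.step2} with $\beta=\alpha/32$.
\end{proof}

\subsection{Duality and iteration}

\begin{proof}[Proof of Proposition~\ref{p.decay}]
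Sums in $s$ run over $\{2,4,8,\dots\}$. For $R\ge8$, put
\[
T(R):=R^{-\gamma}\|\Phi\|+\sum_s\min(s/R,1)^\gamma s^{-\beta}t(s).
\]

\emph{Step 1: a weak bound.}
Fix $n\ge2$, and let $O:=\{1<r<2\}\subset V_n$ and $u(X):=R^{m/2-1}\phi_n(RX)$. We claim that
\begin{equation}\label{e.weak}
\Big|\int uh\Big|\le C_nT(R)\qquad\text{for all }h\in C_c^\infty(O)\text{ with }\int h=0,\ \|h\|_{C^2}\le1 .
\end{equation}
We may assume that $h$ is symmetric. The matrix $\ab$ acts on each point of $X\in V_n$, and this action commutes with permutations. Let $\psi$ be the convolution of $h$ with the fundamental solution of $-\nabla\cdot\ab\nabla$ on $V_n$, shifted so that $\psi(0)=0$. It is smooth and symmetric. The only vector of $V_n$ fixed by all permutations is $0$, so $\nabla\psi(0)=0$. Using also $\int h=0$, we get
\begin{equation}\label{e.psi}
|\nabla\psi(X)|+|X|\,|\nabla^2\psi(X)|\le C_n\min(|X|,|X|^{-m}).
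\end{equation}
In particular, $\psi_R:=R^{1-m/2}\psi(\cdot/R)$ is a potential. The identity $\int vh=\int\nabla v\cdot\ab\nabla\psi$ extends by density to all $v$ with $\nabla v\in L^2$, because $h$ has mean zero. Hence
\begin{equation}\label{e.duality}
\int uh=\la\ab\Phi,\nabla\psi_R\ra=\la A\Phi,\nabla\psi_R\ra-\la(A-\ab)\Phi,\nabla\psi_R\ra .
\end{equation}

Let $\chi$ be the piecewise affine function of $r$ that equals $1$ for $r\le4$ and $0$ for $r\ge8$. Set $\chi_s(r):=\chi(r/s)-\chi(2r/s)$. Then $\chi+\sum_s\chi_s=1$, and $\chi_s$ is supported in $[2s,8s]$. By \eqref{e.harm}, we have $\la A\Phi,\nabla\psi_R\ra=\la A\Phi,\nabla(\chi\psi_R)\ra$. On $\{r\le8\}$ we have $|\psi_R|+|\nabla\psi_R|\le C_nR^{-1-m/2}$, and $m\ge d$. So this term and $\la(A-\ab)\Phi,\chi\nabla\psi_R\ra$ are both bounded by $C_nR^{-\gamma}\|\Phi\|$. By \eqref{e.psi}, the field $F=\chi_s\nabla\psi_R$ satisfies
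\[
|F|+s|\nabla F|\le C_n\,s^{-m/2}\min(s/R,1)^\gamma .
\]
Applying Lemma~\ref{l.flux} at each scale $s$ proves \eqref{e.weak}.

\emph{Step 2: a strong bound.}
For each $\ep>0$ there is $C_{n,\ep}$ such that, for all $v\in H^1(O)$,
\[
\inf_c\|v-c\|_{L^2(O)}\le\ep\|\nabla v\|_{L^2(O)}+C_{n,\ep}\sup_h\Big|\int vh\Big|,
\]
with $h$ as in \eqref{e.weak}. Otherwise, Rellich's theorem would produce a nonzero function of mean zero that is orthogonal to all such $h$, which is impossible. Taking $v=u$ gives $o_n(R)\le\ep\,t(R)+C_{n,\ep}T(R)$. We insert this in Proposition~\ref{p.cacc} with $\theta=4^{-\gamma-1}$, and then choose $\ep$ small. For $R\ge R_0(d,\Lambda)$, we obtain
\begin{equation}\label{e.iter}
t(2R)\le\tfrac12\,4^{-\gamma}\,t(R/2)+CT(R).
\end{equation}

\emph{Step 3: iteration.}
Decrease $\beta$ so that $\gamma/\beta$ is not an integer. Suppose that $t(R)\le CR^{-j\beta}\|\Phi\|$ for all $R\ge1$, which is true for $j=0$. Let $\gamma':=\min(\gamma,(j+1)\beta)$. Summing the geometric series gives $T(R)\le CR^{-\gamma'}\|\Phi\|$. By \eqref{e.iter}, the function $y(R):=R^{\gamma'}t(R)$ satisfies $y(2R)\le\frac12y(R/2)+C\|\Phi\|$ for $R\ge R_0$. It is therefore bounded by $C\|\Phi\|$. After $\lceil\gamma/\beta\rceil$ such steps we reach $\gamma'=\gamma$.
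\end{proof}

Since $\gamma>1$, we have $\|r\Phi\|\le C\|\Phi\|$. From now on, we fix the constants in $\phi$ by Lemma~\ref{l.hardy} with $\sigma=1$ and $R=0$. As $n\le2m$, this gives
\begin{equation}\label{e.L2}
\int_\X\phi(Y\cup\{0\})^2\,\d Y=\sum_{n\ge2}n\|\phi_n\|^2\le16\|r\Phi\|^2\le C\|\Phi\|^2 .
\end{equation}

\section{Optimal rate of convergence}\label{s.rate}

This section proves Theorem~\ref{t.main}, in four steps.

\subsection{Step 1: setup}
Write $p+\nabla u[x]=(p+\Phi)+(\nabla u[x]-\Phi)$ in \eqref{e.f1}. The cross term vanishes, by \eqref{e.avg} and the orthogonality of $A(p+\Phi)$ to $\mathcal P$. Thus
\begin{equation}\label{e.excess}
\mathcal E(U):=|U|\,p\cdot(\ab(U)-\ab)p=\inf_{u\in\sH_0(U)}\int_U\|\nabla u[x]-\Phi\|_A^2\,\d x\ge0 .
\end{equation}

\subsection{Step 2: upper bound}
For an open set $U$, let $\zeta_U(X):=\min(1,\dist(X,U^c))$. Its components are $1$-Lipschitz. For $x\in U$, set $f_U(x):=\nabla(\zeta_U\phi)[x]-\Phi$. With $X=\{x\}\cup(x+Y)$, we have
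\[
f_U(x)(Y)=(\zeta_U(X)-1)\,\Phi(Y)+\phi(X)\,\nabla_x\zeta_U(X).
\]
It follows that
\begin{equation}\label{e.fpoint}
|f_U(x)(Y)|\le\1_{r>\dist(x,U^c)-1}\,|\Phi(Y)|+\1_{\dist(x,U^c)\le1}\,|\phi(Y\cup\{0\})| .
\end{equation}
By Proposition~\ref{p.decay} and \eqref{e.L2},
\begin{equation}\label{e.fbound}
\|f_U(x)\|\le C(1+\dist(x,U^c))^{-\gamma}\|\Phi\| .
\end{equation}
If $U$ is bounded, then $\zeta_U\phi\in\sH_0(U)$ by Lemma~\ref{l.dict}. So, for every bounded open set,
\[
\mathcal E(U)\le C\|\Phi\|^2\int_U(1+\dist(x,U^c))^{-d-2}\,\d x .
\]
For $U=Q_L$, the integral is at most $CL^{d-1}$. In view of \eqref{e.energy}, this proves \eqref{e.main}.

\subsection{Step 3: lower bound}
If $u\in\sH_0(Q_L)$, then $\nabla u[x](Y)=0$ unless $x+Y\subset Q_L$. The set $Y\cup\{0\}$ has width at least $r/\sqrt d$ in some coordinate direction. Hence the inclusion fails for a set of $x\in Q_L$ of measure at least $L^{d-1}\min(L,r/\sqrt d)$. By \eqref{e.excess},
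\begin{equation}\label{e.lower}
L\;p\cdot(\ab(Q_L)-\ab)p\ge\int_\X\min(L,r/\sqrt d)\,|\Phi|^2 .
\end{equation}
The right side is nondecreasing in $L$, and is positive unless $\Phi=0$. Once $\mathbf b$ is known to exist, \eqref{e.main}, \eqref{e.energy} and \eqref{e.lower} therefore give $\ker\mathbf b=\ker(\av-\ab)$.

\subsection{Step 4: the surface term}
Let $\nu$ range over the $2d$ vectors $\pm e_1,\dots,\pm e_d$. Set $\Pi_\nu:=\{x\cdot\nu>0\}$ and $s_\nu(x):=x\cdot\nu+L/2$, so that $Q_L=\bigcap_\nu\{s_\nu>0\}$. We equip $\mathcal K:=L^2((0,\infty);\HH)$ and $L^2(Q_L;\HH)$ with the scalar products induced by $A$. By \eqref{e.fbound}, the function $f_\nu(s):=f_{\Pi_\nu}(s\nu)$ belongs to $\mathcal K$.

Let $\mathcal T_\nu$ be the space of smooth functions $w$ on $\X$ with finitely many components that are invariant under translations orthogonal to $\nu$ and, for some $M$, are supported on subsets of $\{M^{-1}\le x\cdot\nu\le M\}$ of diameter at most $M$. Let $\mathcal P_\nu\subset\mathcal K$ be the closure of the set of maps $s\mapsto\nabla w[s\nu]$, $w\in\mathcal T_\nu$. Let $E_\nu$ be the projection of $f_\nu$ onto $\mathcal P_\nu^\perp$. We will show that
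\begin{equation}\label{e.limit}
\lim_{L\to\infty}L^{1-d}\,\mathcal E(Q_L)=\sum_\nu\|E_\nu\|_{\mathcal K}^2 .
\end{equation}
The existence of $\mathbf b$ then follows by polarization.

Set $E^L:=\sum_\nu E_\nu\circ s_\nu$ and $\mathcal N:=\{\nabla u[\cdot]:u\in\sH_0(Q_L)\}$. A test function supported on subsets of $\Pi_\nu$ becomes an element of $\mathcal T_\nu$ when it is integrated over the translations orthogonal to $\nu$. Hence each $E_\nu\circ s_\nu$ is orthogonal to $\mathcal N$, and so is $E^L$.

Call a family in $L^2(Q_L;\HH)$ \emph{negligible} if its squared norm is $o(L^{d-1})$. Let $s(x)\le s'(x)$ be the two smallest of the numbers $s_\nu(x)$. For fixed $K$ and $F\in\mathcal K$,
\begin{equation}\label{e.edge}
|Q_L\cap\{s'\le K\}|=o(L^{d-1}),\qquad\|F\circ s_\nu\|^2_{L^2(Q_L;\HH)}\le L^{d-1}\|F\|_{\mathcal K}^2 .
\end{equation}
We make three observations.

(a) \emph{The difference $f_{Q_L}-\sum_\nu f_\nu\circ s_\nu$ is negligible.} By \eqref{e.fbound}, its norm at $x$ is at most $C(1+s(x))^{-\gamma}\|\Phi\|$. If $\nu$ corresponds to the nearest face, then $f_{Q_L}(x)$ and $f_\nu(s_\nu(x))$ agree on $\{r<s'(x)-1\}$. So, by \eqref{e.fpoint} and \eqref{e.L2}, the norm at $x$ also tends to $0$ as $s'(x)\to\infty$, uniformly in $L$. Split $Q_L$ into $\{s>K\}$, $\{s\le K,\,s'>K'\}$ and the rest. The claim follows by letting $L$, then $K'$, then $K$ tend to infinity.

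(b) \emph{For $F\in\mathcal P_\nu$, the field $F\circ s_\nu$ lies in $\mathcal N$ up to a negligible error.} By \eqref{e.edge}, we may assume that $F$ comes from some $w\in\mathcal T_\nu$. Translate $w$ to the face $\{s_\nu=0\}$ and multiply it by $\zeta_{U'}$, where $U':=\bigcap_{\nu'\ne\nu}\{s_{\nu'}>0\}$. The product is in $\sH_0(Q_L)$. Its gradient at $x$ is bounded in $\HH$, uniformly in $x$ and $L$, and equals $F(s_\nu(x))$ when $s'(x)>M+1$.

(c) \emph{We have $L^{1-d}\|E^L\|^2_{L^2(Q_L;\HH)}\to\sum_\nu\|E_\nu\|_{\mathcal K}^2$.} Indeed, the cross terms are $o(L^{d-1})$. This follows from \eqref{e.edge}, after approximating each $E_\nu$ by a bounded function of bounded support.

By \eqref{e.excess}, $\mathcal E(Q_L)^{1/2}$ is the distance from $f_{Q_L}$ to $\mathcal N$. By (a) and (b), it differs by $o(L^{(d-1)/2})$ from the distance from $E^L$ to $\mathcal N$, which is the norm of $E^L$. Now (c) gives \eqref{e.limit}, and Theorem~\ref{t.main} is proved. \qed

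\section{The dual and stationary approximations}\label{s.other}

We prove the two estimates of Theorem~\ref{t.other}, and then their optimality. Throughout, $U=Q_L$.

\subsection{The dual approximation}
Let $q:=\ab p$. Let $\ell_p$ be the function on $\X$ whose only nonzero component is $\ell_p(\{x\})=p\cdot x$. Substituting $u=\ell_p+\phi+w$ in \eqref{e.f2} gives
\begin{equation}\label{e.Estar}
\mathcal E_*:=|U|\,q\cdot(\ab_*^{-1}(U)-\ab^{-1})q=\sup_w\int_U\big(-2\la G,\nabla w[x]\ra-\|\nabla w[x]\|_A^2\big)\,\d x,
\end{equation}
where $w$ ranges over $\sH(U)-\ell_p-\phi$. The constant field $p+\Phi$ is a limit in $L^2(U;\HH)$ of gradients of test functions. To see this, approximate $\Phi$ by $\nabla\psi$, where $\psi$ has finitely many components, each in $C_c^\infty(V_n)$. Then multiply $\ell_p+\psi$ by $\prod_{x\in X}\chi(x)$, with $\chi\in C_c^\infty(\Rd)$ equal to $1$ on a large ball. So the supremum may equally be taken over $w\in\sH(U)$. In particular $\mathcal E_*\ge0$, that is, $\ab_*(U)\le\ab$.

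For the upper bound, write $\mathcal D^2:=\int_U\|\nabla w[x]\|^2\,\d x$. We claim that
\begin{equation}\label{e.trace}
\Big|\int_U\la G,\nabla w[x]\ra\,\d x\Big|\le C|p|\,(\lambda_LL^{d-1})^{1/2}\,\mathcal D .
\end{equation}
Let $\zeta:=\zeta_U$, and let $c_n$ be the mean of $w_n$ on $U^n$. Then $\zeta(w-c)\in\sH_0(U)$. By \eqref{e.avg} and $G\perp\mathcal P$, the integral in \eqref{e.trace} equals
\[
\int_\X\sum_{x\in X\cap U}(1-\zeta)\,G^x\cdot\nabla_xw\;-\;\int_\X(w-c)\sum_{x\in X}G^x\cdot\nabla_x\zeta .
\]
Proposition~\ref{p.decay} gives $\|\1_{r>s}G\|\le C|p|(1+s)^{-\gamma}$. As in Step~2 of Section~\ref{s.rate}, the first term is therefore bounded by $C|p|L^{(d-1)/2}\mathcal D$. The square of the second term is at most
\[
\Big(\int_\X\1_{0<\zeta<1}\,(1+r)^{5/2}\sum_{x\in X}|G^x|^2\Big)\Big(\int_\X\1_{0<\zeta<1,\,|X|\ge2}\,(1+r)^{-5/2}(w-c)^2\Big).
\]
For fixed $X$, the set $\{x:0<\zeta(x+X)<1\}$ has measure at most $2dL^{d-1}$. Since $5/4<\gamma$, the first factor is at most $C|p|^2L^{d-1}$. By Lemma~\ref{l.bdry}, the second is at most $C\lambda_L\mathcal D^2$. This proves \eqref{e.trace}. Hence $\mathcal E_*\le C|p|^2\lambda_LL^{d-1}$, and \eqref{e.dual} follows because $\id\le\ab_*(U)\le\ab\le\Lambda\id$.

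\subsection{The stationary approximation}
By \eqref{e.f3} and \eqref{e.avg},
\[
p\cdot(\at(U)-\ab)p=\inf_{u\in\sH_0(U)}\Big\|\int_U\nabla u[x]\,\d x-\Phi\Big\|_A^2 .
\]
The field $\int_U\nabla u[x]\,\d x$ is supported in $\{r\le\sqrt dL\}$. Conversely, take $g$ from Lemma~\ref{l.trunc} with $M=L/2$, and take $\chi\in C_c^\infty(Q_{L/4})$ with integral $1$. Let $u(X):=g(X)\chi(\bar x)$, where $\bar x$ is the barycenter of $X$. Then $u\in\sH_0(U)$ and $\int_U\nabla u[x]\,\d x=\nabla g$. Therefore
\begin{equation}\label{e.two}
t(\sqrt dL)^2\le p\cdot(\at(Q_L)-\ab)p\le C\,t(L/8)^2,
\end{equation}
and \eqref{e.stat} follows from Proposition~\ref{p.decay}.

\subsection{Optimality}
Let $B^+:=B_1\cap\{x^1>0\}$ and $\ep\in(0,1]$. Consider
\[
\a_\circ(\mu):=(1+\ep\1_{\mu(B^+)=0})\,\id,
\]
for which we may take $\Lambda=2$. With $c_\rho:=\sqrt\rho\,e^{-\rho|B^+|}$, we have $(Ap)(\{y\})=-\ep c_\rho\1_{B^+}(y)\,p$. If $\Phi=0$, then $Ap\perp\mathcal P$. Testing with two-point potentials then gives $p\cdot\nabla(\1_{B^+}-\1_{-B^+})=0$, which forces $p=0$. So $\mathbf b$ is positive definite.

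From now on, $p=e_1$. Since $\|\Phi\|_A^2=-\la\Phi,(A-1)p\ra$, we have $\|\Phi\|\le\ep$, and hence $t(s)\le C\ep(1+s)^{-\gamma}$. The operators $A-1$ and $A-\ab$ satisfy \eqref{e.local} with $\ep$ in place of $\Lambda$. Summing over dyadic shells, we see that $y\mapsto\Phi(\{y\})$ is integrable, and that $y\mapsto((A-1)\Phi)(\{y\})$ has $L^1$ norm $O(\ep^2)$. The former is odd, being the gradient of an even function. For small $\ep$, it follows that
\[
\kappa:=\int_{\Rd}e_1\cdot G(\{y\})\,\d y=-\ep c_\rho|B^+|+O(\ep^2)\ne0 .
\]
Optimizing over multiples of a given $w\in\sH(U)$ in \eqref{e.Estar} gives
\begin{equation}\label{e.test}
\mathcal E_*\ge\frac1{\Lambda\mathcal D^2}\Big(\int_U\la G,\nabla w[x]\ra\,\d x\Big)^2 .
\end{equation}

\emph{The dual approximation for $d=1$.} Translate $U$ to $(0,L)$. Take $w(\{x,y\}):=\log(1+x+y)$ on $U^2$, and $w:=0$ elsewhere. Then $\mathcal D^2\le\log(1+L)$, and by dominated convergence
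\[
\int_U\la G,\nabla w[x]\ra\,\d x=\frac12\int_{-L}^LG(\{z\})\log\frac{1+2L-|z|}{1+|z|}\,\d z=\Big(\frac\kappa2+o(1)\Big)\log L .
\]
Thus $\mathcal E_*\ge c\log L$ for large $L$.

\emph{The dual approximation for $d\ge2$.} We claim that some test function $w$ satisfies $\int_{x^1<0}\la G,\nabla w[x]\ra\,\d x\ne0$. Suppose not. By translation and superposition, we get $\int\chi(x^1)\la G,\nabla w[x]\ra\,\d x=0$ for all test functions $w$ and all $\chi\in C_c^\infty(\R)$. In the two-point component, this says that
\[
\nabla_{x_1}\cdot\big(\chi(x_1^1)G^{x_1}\big)+\nabla_{x_2}\cdot\big(\chi(x_2^1)G^{x_2}\big)=0 .
\]
Near a point with $x_1^1\ne x_2^1$, choose $\chi$ to vanish near $x_2^1$. Take first $\chi(s)=1$ and then $\chi(s)=s$ near $x_1^1$. The two identities give $e_1\cdot G^{x_1}=0$, which contradicts $\kappa\ne0$. We now add up $cL^{d-1}$ translates of $w$, placed along the face $\{x^1=L/2\}$, supported in disjoint balls and away from the other faces. Then \eqref{e.test} gives $\mathcal E_*\ge cL^{d-1}$.

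\emph{The stationary approximation for $d\ge2$.} The polynomial $P(y):=(y^1)^2/\ab_{11}-(y^2)^2/\ab_{22}$ solves $\nabla\cdot\ab\nabla P=0$. Take $n=2$ and $\psi(x_1,x_2):=(\chi P)(x_1-x_2)$, where $\chi\in C_c^\infty(B_2)$ is radial and equals $1$ on $B_{3/2}$. Then \eqref{e.psi} and \eqref{e.duality} hold with $h:=-\nabla\cdot\ab\nabla\psi\in C_c^\infty(O)$, which has mean zero. By \eqref{e.poinc}, the left side of \eqref{e.duality} is bounded by $Ct(R)$. On the right side,
\[
|\la A\Phi,\nabla\psi_R\ra|=|\la Ap,\nabla\psi_R\ra|=\frac{2\ep c_\rho}{\ab_{11}}\,R^{-\gamma}\int_{B^+}y^1\,\d y .
\]
We estimate the other term as in the proof of \eqref{e.weak}. At each scale $s$, we use the better of Lemma~\ref{l.flux} and the bound $\|\1_{r>2s}(A-\ab)\Phi\|\le\ep\,t(s)$. This gives
\[
|\la(A-\ab)\Phi,\nabla\psi_R\ra|\le C\ep^2R^{-\gamma}+C\sum_s(s/R)^\gamma\min(\ep,s^{-\beta})\,t(s)\le C\ep^{3/2}R^{-\gamma}.
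\]
For small $\ep$, we conclude that $t(R)\ge cR^{-\gamma}$ for all $R\ge8$. Together with \eqref{e.two}, this completes the proof of Theorem~\ref{t.other}. \qed

\appendix
\section{Function spaces in terms of kernels}\label{s.app}

\begin{proof}[Proof of Lemma~\ref{l.dict}]
We use the Mecke formula
\[
\Er\Big[\int h(\mu,x)\,\d\mu(x)\Big]=\rho\int\Er[h(\mu+\delta_x,x)]\,\d x
\]
and its iterates \cite[Chapter~4]{LP}. Let $f\in\cC^\infty(U)$ have finite norm, and let $u:=\rho^{-1/2}\hat f$. For $x\in U$, we have $\nabla f(\mu+\delta_x,x)=\nabla_xD_xf(\mu)$. The quantity $D_{y_1}\cdots D_{y_n}D_xf$ is a finite signed sum of values of $f$ at $\mu$ with some points added. By the Mecke formula and the Cauchy--Schwarz inequality, these values and their gradients in $x$ are integrable in $(\mu,x,y_1,\dots,y_n)$, for $x\in U$ and the $y_i$ in a bounded set. We may thus differentiate weakly under the expectation. By stationarity, $\nabla f(\tau_x\mu+\delta_x,x)$ has kernel $\nabla u[x]$ for almost every $x\in U$. In particular,
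\[
\Er\Big[f^2+\int_U|\nabla f|^2\,\d\mu\Big]=\rho\int_\X u^2+\rho\int_U\|\nabla u[x]\|^2\,\d x .
\]
These facts pass to the completion $\cH^1(U)$. The Mecke formula and the unitarity of $f\mapsto\hat f$ then give \eqref{e.f1}--\eqref{e.f3}.

Suppose that $u$ has finitely many components, each bounded with bounded support. Its preimage is a finite sum of multiple Wiener--It\^o integrals. By \cite[Chapter~12]{LP}, it is a finite linear combination of sums, over distinct particles, of the $u_n$ with some variables integrated out. If $u$ is a test function, possibly multiplied by $\1_{X\subset U}$, this preimage is in $\cC^\infty(U)$ and has finite norm. If moreover $u_n\in C_c^\infty(U^n)$ for all $n$, it is in $\cC_c^\infty(U)$. By density, $\sH_0(U)$ contains the space described in the lemma.

Conversely, let $f\in\cC_c^\infty(U)$ have finite norm. By the above and by symmetry, each $u_n$ is in $H^1(U^n)$. It is supported in $K^n$ for a compact set $K\subset U$, so it belongs to $H^1_0(U^n)$. Taking closures completes the proof.
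\end{proof}

\end{document}
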